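\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\gus}{G^{(0)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[GCR GROUPOID $C^*$-ALGEBRAS AND BAIRE CATEGORY]{A SHORT PROOF THAT GROUPOIDS WITH GCR $C^*$-ALGEBRAS HAVE LOCALLY CLOSED ORBITS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the $C^*$-algebra of a second-countable locally compact Hausdorff groupoid with a Haar system is GCR. Van Wyk proved that the orbits are then locally closed, so that the orbit space is $T_0$. We give a short proof based on Baire's theorem and the inequality of arithmetic and geometric means. It uses no direct integrals, no Mackey--Glimm dichotomy and no analysis of the stabilizers.
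\end{abstract}

\maketitle

\section{INTRODUCTION}

A $C^*$-algebra is GCR when the image of each of its irreducible representations contains the compact operators. These are exactly the type I $C^*$-algebras, and their irreducible representations are classified by their kernels. For groupoids the GCR property has the following description.

\begin{thm*}[Clark, van Wyk]
For a second-countable locally compact Hausdorff groupoid $G$ with a Haar system, $C^*(G)$ is GCR exactly when $\gus/G$ is $T_0$ and every stabilizer of $G$ is GCR.
\end{thm*}

Gootman proved this for transformation groups \cite{Goo73}, and Clark for groupoids with amenable stabilizers \cite{Cla07}. The missing implication, that $\gus/G$ is $T_0$ whenever $C^*(G)$ is GCR, is the main theorem of van Wyk's paper \cite{vW18}. Our purpose is to prove that implication more simply.

Van Wyk induces the trivial representation of each stabilizer to $G$. He uses a Haar system on the space of closed subgroups to show that these representations form a measurable field, and he extends a lemma of Effros \cite{Eff65} on the type of their direct integral. Ramsay's Mackey--Glimm dichotomy \cite{Ram90} then supplies an ergodic measure for which the direct integral is not of type I. We know of no other proof in this generality; the recent paper \cite{vWW26} refers to \cite{Cla07,vW18} for the result.

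Clark's argument is more direct: the same induced representations give a continuous injection of the orbit space into the spectrum of $C^*(G)$. Without amenability this injection can be discontinuous, as it is for a non-amenable countable group acting on its one-point compactification. We show that continuity at the generic point of each orbit closure is enough, and that it is easy to obtain. We realize the representation attached to a unit $u$ on $L^2(\gus,\mu_u)$, where $\mu_u$ is a finite measure on the orbit of $u$ which varies continuously with $u$. On a non-negative function, the matrix coefficient of the constant vector $1$ is an infimum of continuous functions of $u$. It is therefore continuous at generic points. It follows that the generic points of an orbit closure all give the same kernel. If $C^*(G)$ is GCR they must lie in one orbit, and Baire's theorem makes that orbit open in its closure.

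Several ingredients are borrowed. The measures $\mu_u$ represent Renault's transitive measure classes \cite[Section I.3]{Ren80}. Proposition \ref{prop:irr} is Clark's result in another model, and our irreducibility argument is the one in \cite[Section 4]{Cla07}, which follows \cite{MRW96}. Lemma \ref{lem:inf} is the classical variational formula for the Hellinger integral (compare \cite[Chapter 7]{PW25}). Lemma \ref{lem:baire} is a standard category argument (compare \cite{Eff65,Ram90}). For actions of countable groups, Bekka and Kalantar \cite{BK20} use continuity points of the stabilizer map to find inequivalent quasi-regular representations with the same kernel; this is the closest precedent we know for our use of generic points. What we add is the observation that the Hellinger formula gives generic continuity for every groupoid with a Haar system, without reference to stabilizers, and that this yields the theorem.

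Section \ref{sec:usc} constructs the measures, and Section \ref{sec:irr} treats the associated representations. Van Wyk's theorem is Theorem \ref{thm:main}. We finish by deducing the full characterization stated above.

\section{PRELIMINARIES}

We fix a second-countable locally compact Hausdorff groupoid $G$ with unit space $\gus$, range and source maps $r$ and $s$, and Haar system $\{\lambda^u\}$. Our reference is \cite{Ren80}. We write $m(f)$ for $\int f\,dm$. Thus $\lambda^u$ is a Radon measure with support $G^u=r^{-1}(u)$, the function $u\mapsto\lambda^u(f)$ lies in $C_c(\gus)$ for $f\in C_c(G)$, and
\begin{equation}\label{eq:inv}
\lambda^{s(\alpha)}(E)=\lambda^{u}\bigl(\{\beta\in G^u:\alpha^{-1}\beta\in E\}\bigr)
\end{equation}
for $\alpha\in G^u$ and Borel sets $E\subset G$. The full $C^*$-algebra $C^*(G)$ is separable and contains $C_c(G)$ as a dense $*$-subalgebra.

The orbit $[u]=s(G^u)$ is $\sigma$-compact, and we write $u\sim v$ when $[u]=[v]$. The stabilizer at $u$ is $G^u_u=G^u\cap s^{-1}(u)$. Since $G$ has a Haar system, $r$ and $s$ are open. So the saturation $r(s^{-1}(V))$ of an open set $V\subset\gus$ is open, and the closure of an invariant set is invariant.

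Given a finite Borel measure $\mu$ on $\gus$, let $\nu=\int\lambda^x\,d\mu(x)$, and let $\nu^{-1}$ be the image of $\nu$ under inversion. Both are Radon measures on $G$. If they have the same null sets, then $\mu$ is \emph{quasi-invariant}, and we choose a Borel function $D:G\to(0,\infty)$ with $\nu^{-1}=D^2\nu$.

We use two textbook facts about representations.

\begin{enumerate}
\item[(A)] If $\mu$ is quasi-invariant, then
\begin{equation}\label{eq:rep}
(\pi_\mu(f)\xi\mid\eta)=\int_G f\,(\xi\circ s)\,(\overline{\eta}\circ r)\,D\,d\nu
\qquad(f\in C_c(G))
\end{equation}
defines a non-degenerate representation $\pi_\mu$ of $C^*(G)$ on $L^2(\mu)$. This is the integrated form of the trivial representation of $G$ \cite[Proposition II.1.7]{Ren80}; it does not depend on the disintegration theorem.
\item[(B)] Two irreducible representations of a GCR algebra with the same kernel are unitarily equivalent \cite[Corollary 4.1.10]{Dix77}.
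\end{enumerate}

We argue directly from the GCR property. As in \cite{vW18}, the passage between ``GCR'' and ``type I'' is by the classical theorem that the two are equivalent (see \cite{Gli61} or \cite[Theorem 9.1]{Dix77} for separable algebras).

Finally, an upper semicontinuous function $\varphi:X\to\mathbb{R}$ is continuous at every point of a comeagre subset of $X$. Indeed, the open sets $\{\varphi<q\}$ with $q\in\mathbb{Q}$ have nowhere dense boundaries, and $\varphi$ is continuous at each point outside these boundaries.

\section{A SEMICONTINUOUS MAP ON THE UNIT SPACE}\label{sec:usc}

The next proposition is all we need to know about how our representations vary with the unit.

\begin{prop}\label{prop:usc}
There are quasi-invariant measures $\mu_u$ on $\gus$, one for each $u\in\gus$, such that $0<\mu_u(\gus)\leq1$ and
\begin{enumerate}
\item[(a)] a Borel set $B$ is $\mu_u$-null if and only if $\lambda^u(s^{-1}(B))=0$;
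\item[(b)] for each non-negative $f\in C_c(G)$, the map $u\mapsto(\pi_{\mu_u}(f)1\mid1)$ is upper semicontinuous.
\end{enumerate}
\end{prop}

To prove (b) we eliminate the Radon--Nikodym derivative from \eqref{eq:rep}.

\begin{lem}\label{lem:inf}
If $\mu$ is a finite quasi-invariant measure and $f\in C_c(G)$ is non-negative, then
\[
2(\pi_\mu(f)1\mid1)=\inf_h\bigl(\nu(fh)+\nu^{-1}(f/h)\bigr),
\]
where $h$ runs over the continuous functions from $G$ to $(0,\infty)$.
\end{lem}

\begin{proof}
For every such $h$,
\begin{equation}\label{eq:square}
\nu(fh)+\nu^{-1}(f/h)-2(\pi_\mu(f)1\mid1)=\int_G\frac{(h-D)^2}{h}\,f\,d\nu\geq0.
\end{equation}
We have $D\in L^2(f\nu)$, because $\nu(D^2f)=\nu^{-1}(f)<\infty$. So, given $\epsilon>0$, there is a non-negative $g\in C_c(G)$ with $\int(g-D)^2f\,d\nu\leq\epsilon^2$. Take $h=g+\epsilon$. Then $h\geq\epsilon$ and $(h-D)^2\leq2(g-D)^2+2\epsilon^2$, so the integral in \eqref{eq:square} is at most $2\epsilon(1+\nu(f))$.
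\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:usc}]
Choose non-negative $k_1,k_2,\ldots\in C_c(G)$ such that the sets $\{k_n>0\}$ cover $G$, and rescale them so that $\sup_u\lambda^u(k_n)\leq2^{-n}$. Define
\[
\mu_u(B):=\sum_{n\geq 1}\int_{s^{-1}(B)}k_n\,d\lambda^u,
\qquad
\nu_u:=\int\lambda^x\,d\mu_u(x).
\]
Then (a) holds and $0<\mu_u(\gus)\leq1$.

By (a), a Borel set $E\subset G$ is $\nu_u$-null if and only if $\lambda^{s(\alpha)}(E)=0$ for $\lambda^u$-almost every $\alpha$. By \eqref{eq:inv} and Tonelli's theorem, this says that
\[
\{(\alpha,\beta)\in G^u\times G^u:\alpha^{-1}\beta\in E\}
\]
is $\lambda^u\times\lambda^u$-null. Exchanging $\alpha$ and $\beta$ replaces $E$ by $E^{-1}$. Hence $\mu_u$ is quasi-invariant.

For $\varphi\in C_c(\gus)$, the series $\mu_u(\varphi)=\sum_n\lambda^u\bigl((\varphi\circ s)k_n\bigr)$ converges uniformly in $u$, so its sum is continuous in $u$. Taking $\varphi(x)=\lambda^x(F)$ shows that $u\mapsto\nu_u(F)$ is continuous for every $F\in C_c(G)$. Composing $F$ with inversion gives the same for $u\mapsto\nu_u^{-1}(F)$. By Lemma \ref{lem:inf}, the map in (b) is an infimum of continuous functions, and so it is upper semicontinuous.
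\end{proof}

\section{THE ORBIT REPRESENTATIONS OF $C^*(G)$}\label{sec:irr}

Write $\pi_u$, $\nu_u$ and $D_u$ for the objects associated with $\mu_u$. By Proposition \ref{prop:usc}(a), $\mu_u$ is concentrated on $[u]$. By \eqref{eq:inv}, the number $\lambda^u(s^{-1}(B))$ depends only on the orbit of $u$. So $\mu_u$ and $\mu_v$ have the same null sets when $u\sim v$.

\begin{prop}\label{prop:irr}
Each $\pi_u$ is irreducible, and $\pi_u$ is unitarily equivalent to $\pi_v$ if and only if $u\sim v$.
\end{prop}

\begin{proof}
Suppose that $u\sim v$, and write $\mu_v=\rho\mu_u$ with $0<\rho<\infty$. Then $\nu_v=(\rho\circ r)\nu_u$ and $\nu_v^{-1}=(\rho\circ s)\nu_u^{-1}$, so that
\[
D_v\nu_v=(\rho\circ s)^{1/2}(\rho\circ r)^{1/2}D_u\nu_u.
\]
By \eqref{eq:rep}, the unitary $\xi\mapsto\rho^{1/2}\xi$ from $L^2(\mu_v)$ to $L^2(\mu_u)$ intertwines $\pi_v$ and $\pi_u$.

Now let $u$ and $v$ be arbitrary, and let $T:L^2(\mu_u)\to L^2(\mu_v)$ be a bounded operator intertwining $\pi_u$ and $\pi_v$. Let $M_\varphi$ denote multiplication by $\varphi$ on either space. For $\varphi\in C_c(\gus)$ and $f\in C_c(G)$, formula \eqref{eq:rep} gives $M_\varphi\pi_u(f)=\pi_u((\varphi\circ r)f)$, and likewise for $v$. Hence $TM_\varphi\pi_u(f)=M_\varphi T\pi_u(f)$, and non-degeneracy gives
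\[
TM_\varphi=M_\varphi T.
\]
This extends to every bounded Borel $\varphi$, since $\varphi$ is the $(\mu_u+\mu_v)$-almost everywhere limit of a uniformly bounded sequence in $C_c(\gus)$. If $u\not\sim v$, then taking $\varphi=1_{[u]}$ gives $T=0$, so $\pi_u$ and $\pi_v$ are inequivalent.

If $u=v$, then $T$ commutes with all multiplication operators, so $T=M_g$ for a bounded Borel function $g$. For every $f\in C_c(G)$,
\[
0=\bigl((\pi_u(f)M_g-M_g\pi_u(f))1\mid1\bigr)=\int_Gf\,(g\circ s-g\circ r)\,D_u\,d\nu_u.
\]
Thus $g\circ s=g\circ r$ $\nu_u$-almost everywhere. By the definition of $\nu_u$, there is an $x\in[u]$ such that $g\circ s=g(x)$ $\lambda^x$-almost everywhere. By Proposition \ref{prop:usc}(a), $g$ equals the constant $g(x)$ almost everywhere for $\mu_x$, and hence for $\mu_u$. So $T$ is a scalar, and $\pi_u$ is irreducible.
\end{proof}

\section{LOCALLY CLOSED ORBITS AND THE GCR CHARACTERIZATION}\label{sec:main}

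We record the category argument and then prove van Wyk's theorem.

\begin{lem}\label{lem:baire}
Let $X\subset\gus$ be non-empty, closed and invariant. Suppose that every non-empty relatively open invariant subset of $X$ is dense in $X$. Then
\begin{enumerate}
\item[(a)] the points of $X$ whose orbits are dense in $X$ form a comeagre subset of $X$;
\item[(b)] an orbit which is comeagre in $X$ is open in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a countable base for $X$ consisting of non-empty sets. Their saturations are open and dense in $X$, and the set in (a) is the intersection of these saturations. For (b), note that $X$ is locally compact Hausdorff and that an orbit is a countable union of compact sets. By Baire's theorem a comeagre orbit contains a non-empty open subset of $X$. It is the saturation of that subset, and so it is open in $X$.
\end{proof}

\begin{thm}\label{thm:main}
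Suppose that $G$ is a second-countable locally compact Hausdorff groupoid with a Haar system, and that $C^*(G)$ is GCR (equivalently, type I). Then every orbit is open in its closure, and $\gus/G$ is $T_0$.
\end{thm}

\begin{proof}
Fix $u\in\gus$ and put $X=\overline{[u]}$. Every non-empty relatively open invariant subset of $X$ contains $[u]$, so Lemma \ref{lem:baire} applies. For $x\in X$ define
\[
\omega_x(a):=(\pi_x(a)1\mid1)\qquad(a\in C^*(G)),
\]
and note that $\|\omega_x\|\leq1$. Choose a countable set $S$ of non-negative functions in $C_c(G)$ whose span is dense in $C^*(G)$. Let $Y$ be the set of points of $X$ which have dense orbit in $X$ and at which all the functions $x\mapsto\omega_x(f)$ on $X$, $f\in S$, are continuous. By Proposition \ref{prop:usc}(b) and Lemma \ref{lem:baire}(a), $Y$ is comeagre in $X$.

Let $v,w\in Y$, and choose $w_n\in[w]$ with $w_n\to v$. Then $\omega_{w_n}(a)\to\omega_v(a)$ for $a\in S$, and therefore for all $a\in C^*(G)$. By Proposition \ref{prop:irr}, each $\omega_{w_n}$ vanishes on the ideal $\ker\pi_{w_n}=\ker\pi_w$. Hence so does $\omega_v$, and
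\[
\|\pi_v(a)\pi_v(b)1\|^2=\omega_v(b^*a^*ab)=0
\qquad(a\in\ker\pi_w,\ b\in C^*(G)).
\]
The non-zero vector $1$ is cyclic for the irreducible representation $\pi_v$, so $\ker\pi_w\subset\ker\pi_v$. By symmetry the kernels are equal. Now (B) shows that $\pi_v$ and $\pi_w$ are equivalent, and Proposition \ref{prop:irr} gives $v\sim w$.

Thus $Y$ lies in a single orbit, which is open in $X$ by Lemma \ref{lem:baire}(b). This orbit meets the dense set $[u]$, so it is $[u]$. Hence $[u]$ is open in its closure.

Finally, orbit closures are invariant, so two orbits which lie in the same open subsets of $\gus/G$ have the same closure in $\gus$. Both are open and dense in that closure, so they meet and are equal. Hence $\gus/G$ is $T_0$.
\end{proof}

The remaining implications in the characterization are due to Clark \cite[Theorem 7.1]{Cla07}. That theorem is stated for amenable stabilizers, so we include the standard argument to show that amenability plays no part. Write $G|_Z=r^{-1}(Z)$ for a locally closed invariant set $Z$. We need two structure theorems which were not used above.

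\begin{enumerate}
\item[(C)] If $U\subset\gus$ is open and invariant with complement $X$, then extension by zero and restriction induce an exact sequence \cite[Lemma 2.10]{MRW96}
\[
0\to C^*(G|_U)\to C^*(G)\to C^*(G|_X)\to0.
\]
\item[(D)] If $G$ has just one orbit $[u]$, then $C^*(G)\cong C^*(G^u_u)\otimes\mathcal{K}(\mathcal{H})$ for a non-zero Hilbert space $\mathcal{H}$ \cite[Theorem 3.1]{MRW87}.
\end{enumerate}

\begin{thm}
For a second-countable locally compact Hausdorff groupoid $G$ with a Haar system, $C^*(G)$ is GCR exactly when $\gus/G$ is $T_0$ and every stabilizer of $G$ is GCR.
\end{thm}

\begin{proof}
If $[u]$ is open in its closure, then $C^*(G|_{[u]})$ is an ideal in a quotient of $C^*(G)$ by (C). By (D), it is GCR if and only if $G^u_u$ is. Since the GCR property passes to ideals and quotients, Theorem \ref{thm:main} shows that both conditions are necessary.

Conversely, assume both conditions, and let $\pi$ be an irreducible representation of $C^*(G)$. Let $U$ be the union of the open invariant sets $W$ with $\pi(C_c(G|_W))=0$. A partition of unity gives $\pi(C_c(G|_U))=0$. By (C), we may view $\pi$ as a representation of $C^*(G|_X)$, where $X=\gus\setminus U\neq\emptyset$.

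Let $V\subset X$ be non-empty, relatively open and invariant. Then $U\cup V$ is open and invariant, so the maximality of $U$ shows that $\pi$ does not vanish on the ideal $C^*(G|_V)$. Disjoint sets $V$ would give ideals with product zero, which is impossible because $\ker\pi$ is prime. So any two such sets meet, and each is therefore dense in $X$. By Lemma \ref{lem:baire}(a), the points with dense orbit are comeagre in $X$. Since $\gus/G$ is $T_0$ they form one orbit $[u]$, which is open in $X$ by Lemma \ref{lem:baire}(b). Thus $\pi$ restricts to an irreducible representation of the GCR ideal $C^*(G|_{[u]})$, and its image contains the compact operators.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK20} B. Bekka and M. Kalantar, \emph{Quasi-regular representations of discrete groups and associated $C^*$-algebras}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1903.00202.

\bibitem{Cla07} L. O. Clark, \emph{CCR and GCR groupoid $C^*$-algebras}, Indiana Univ. Math. J. 56 (2007), 2087--2110; arXiv:math/0511449.

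\bibitem{Dix77} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Eff65} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) 81 (1965), 38--55.

\bibitem{Gli61} J. Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math. (2) 73 (1961), 572--612.

\bibitem{Goo73} E. C. Gootman, \emph{The type of some $C^*$- and $W^*$-algebras associated with transformation groups}, Pacific J. Math. 48 (1973), 93--106.

\bibitem{MRW87} P. S. Muhly, J. N. Renault and D. P. Williams, \emph{Equivalence and isomorphism for groupoid $C^*$-algebras}, J. Operator Theory 17 (1987), 3--22.

\bibitem{MRW96} P. S. Muhly, J. N. Renault and D. P. Williams, \emph{Continuous-trace groupoid $C^*$-algebras. III}, Trans. Amer. Math. Soc. 348 (1996), 3621--3641.

\bibitem{PW25} Y. Polyanskiy and Y. Wu, \emph{Information Theory: From Coding to Learning}, Cambridge University Press, 2025.

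\bibitem{Ram90} A. Ramsay, \emph{The Mackey--Glimm dichotomy for foliations and other Polish groupoids}, J. Funct. Anal. 94 (1990), 358--374.

\bibitem{Ren80} J. Renault, \emph{A Groupoid Approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, Berlin, 1980.

\bibitem{vW18} D. W. van Wyk, \emph{The orbit spaces of groupoids whose $C^*$-algebras are GCR}, J. Operator Theory 80 (2018), 167--185; arXiv:1709.02871.

\bibitem{vWW26} D. W. van Wyk and D. P. Williams, \emph{Dynamical ideals in groupoid $C^*$-algebras}, preprint (2026), arXiv:2611.35053.

\end{thebibliography}

\end{document}
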